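\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Generalized nonvanishing and Iitaka conjecture]{A short proof of Chang's theorems on generalized nonvanishing and the Iitaka conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chang's cases of the Generalized Nonvanishing Conjecture, which include threefolds with $\kappa>0$ or $q>0$. It rests on weak positivity, generic vanishing and the theory of surfaces. For nef divisors of nef dimension two, it also removes the restriction to dimension at most five. Chang's results on the Iitaka conjecture in dimension seven follow.
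\end{abstract}

\maketitle

\section{Introduction}
The Kodaira dimension of the total space of an algebraic fibre space should be bounded below in terms of the base and the general fibre. Iitaka made this precise as follows.

\begin{conjecture}[Iitaka Conjecture]
Consider an algebraic fibre space $f:X\to Y$ of smooth projective varieties, with $\dim X=n$, $\dim Y=m$ and very general fibre $F$.
\begin{enumerate}
\item $(C_{n,m})$ One has $\kappa(X)\geq\kappa(F)+\kappa(Y)$.
\item $(C^-_{n,m})$ This inequality holds provided that $\kappa(X)\geq0$.
\end{enumerate}
\end{conjecture}

The classical cases include:
\begin{itemize}
\item bases of general type (\cite{V}), or of maximal Albanese dimension (\cite{CP}, \cite{HPS});
\item bases of dimension at most two (\cite{K82}, \cite{C});
\item fibres with a good minimal model (\cite{K85});
\item total spaces of dimension at most six (\cite{B}).
\end{itemize}

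When $\kappa(F)=0$, the canonical bundle formula of \cite{FM} turns the problem into one about a log canonical divisor plus a nef divisor on the base. This is Birkar's method in \cite{B}, and it leads to the following conjecture of Lazi\'c and Peternell \cite{LP}.

\begin{conjecture}[Generalized Nonvanishing Conjecture]
Suppose that $(X,\Delta)$ is a projective klt pair, $K_X+\Delta$ is pseudo-effective, and $L$ is a nef $\bQ$-divisor. Then $K_X+\Delta+tL$ is numerically equivalent to an effective $\bQ$-divisor for each rational $t\geq0$.
\end{conjecture}

As in Chang's paper \cite{Ch}, the symbol $N_{d,k,q,n}$ stands for this statement when $\dim X=d$, $\kappa(K_X+\Delta)=k$, $q(X)=q$, and $L$ has nef dimension $n$. The symbol $N_{d,k,q}$ stands for all values of $n$ together. The purpose of this article is to give a short proof of the following theorem.

\begin{theorem}\label{nvc}
The following cases of the conjecture hold:
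\begin{enumerate}
\item $N_{d,k,q,1}$ for $k\geq0$;
\item $N_{d,k,q,2}$ for $k\geq0$;
\item $N_{3,k,q,3}$ for $q>0$;
\item $N_{d,0,q,d}$ for $q\geq d-2$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.5]{Ch}, except that (2) is proved there only for $d\leq5$. We also recover its consequences \cite[Corollary 1.6, Theorems 1.7 and 1.8]{Ch}.

\begin{corollary}\label{three}
$N_{3,k,q,n}$ holds whenever $(k,q,n)\neq(0,0,3)$. Thus $N_{3,k,q}$ holds if $k>0$ or $q>0$.
\end{corollary}

\begin{theorem}\label{base}
In the setting of the Iitaka Conjecture, suppose that $\kappa(F)=0$ and that $N_{m,\kappa(Y),q(Y)}$ holds. Then $\kappa(X)\geq\kappa(Y)$.
\end{theorem}

\begin{theorem}\label{seven}
For $n\leq7$, the inequality $C_{n,m}$ holds except possibly when $n=7$, $m=3$ and
\[
\kappa(F)=\kappa(Y)=q(X)=q(F)=q(Y)=\tilde q(Y)=0,
\]
where $\tilde q$ denotes the augmented irregularity. Consequently $C^-_{n,m}$ holds for all $n\leq7$.
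\end{theorem}

Like \cite{Ch}, we use the nef reduction for (1) and (2) of Theorem \ref{nvc}, and the Albanese map for (3) and (4). The simplification comes from three observations.
\begin{itemize}
\item A nef divisor $D$ on a surface $S$ is either numerically effective, or $K_S+sD$ is big for large $s$. In the first case no positivity of direct images is needed, and in the second weak positivity suffices. This removes Hashizume's subadditivity theorem \cite{H}, abundance for the fibres, and Ambro's classification \cite{A}. The same weak positivity lemma replaces the use of \cite{CP} and \cite{HPS} in (4).
\item The same fact about surfaces gives the bigness needed on two-dimensional fibres. This removes the appeals to \cite[Corollaries C and D]{LP} and the $L$-trivial minimal model program of \cite{Ch}.
\item Over an abelian variety, the relative moving part of a relatively big adjoint divisor is nef, by the method of Popa and Schnell \cite{PS}. This gives a direct proof, with no relative minimal model, of the theorem of Birkar and Chen \cite[Theorem 4.1]{BC} that is quoted in \cite{Ch}.
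\end{itemize}
For $t>0$, the resulting proof of Theorem \ref{nvc} uses no minimal model theory above dimension two. As in \cite{Ch}, the classical nonvanishing theorem for threefolds is quoted for $t=0$ in (3), and to exclude $k=-\infty$ in Corollary \ref{three}. The deduction of Theorems \ref{base} and \ref{seven} is that of \cite{B} and \cite{Ch} in condensed form, and it uses the same earlier cases of $C_{n,m}$.

There has been much recent work on both conjectures. Benammar Ammar \cite{BA} obtains a variant of Theorem \ref{seven} with a different list of exceptions. Proofs of the whole Iitaka Conjecture appear in preprints of OpenAI \cite{Oa} and of Fu and Xiao \cite{FX}. They combine a new positivity theorem for Hodge line bundles with subadditivity for fibres of log general type. The preprints \cite{Ob} and \cite{Oc} announce minimal models for generalized pairs and generalized abundance in all dimensions. These general results go far beyond the statements above, and we use none of them.

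Section 2 collects the tools. Section 3 treats nef dimension at most two. Section 4 treats maximal nef dimension and completes the proofs of Theorem \ref{nvc} and Corollary \ref{three}. Theorems \ref{base} and \ref{seven} are deduced in Section 5.

\section{Preliminaries}
All varieties are projective over $\bC$, and $q(X)=h^1(X,\cO_X)$. A \emph{divisor} means a $\bQ$-Cartier $\bQ$-divisor, and all coefficients are rational. An \emph{algebraic fibre space} is a surjective morphism of normal varieties with connected fibres. We call a pair \emph{smooth} when the variety is smooth and the boundary has simple normal crossing support.

\begin{definition}
A divisor $D$ on $X$ is \emph{$\bQ$-effective} (resp.\ \emph{numerically $\bQ$-effective}) if $D\sim_\bQ G$ (resp.\ $D\equiv G$) for some divisor $G\geq0$. Given a morphism $h:X\to Z$ and an ample divisor $H$ on $Z$, we call $D$ \emph{$h$-big} if $D+ch^*H$ is big for $c\gg0$.
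\end{definition}

Equivalently, $D$ is $h$-big if it is big on a very general fibre of the Stein factorization of $h$. The condition is empty when this fibre is a point.

We quote four standard results.

\begin{theorem}[Nef reduction; {\cite[Theorem 2.1]{BCE}, \cite[Lemma 3.1]{LP}}]\label{nr}
For a nef divisor $L$ on a normal variety $X$, there is an almost holomorphic dominant map $X\dashrightarrow Y_0$ with connected fibres, such that $L$ is numerically trivial on a general fibre and has positive degree on every non-contracted curve through a very general point. The \emph{nef dimension} $n(L):=\dim Y_0$ is unchanged by birational pullback.

Moreover, there are a resolution $\pi:X'\to X$, an algebraic fibre space $f:X'\to Y$ with $Y$ smooth of dimension $n(L)$, and a nef divisor $D$ on $Y$ with $\pi^*L\equiv f^*D$.
\end{theorem}

\begin{theorem}[Weak positivity; {\cite{V}, \cite[Theorem 4.13]{Ca}, \cite[Theorem 1.1]{F17}}]\label{wp}
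Let $(X,\Delta)$ be a smooth klt pair, $f:X\to Y$ an algebraic fibre space with $Y$ smooth, and $r$ a positive integer with $r\Delta$ integral. Put $\cE=f_*\cO_X(r(K_{X/Y}+\Delta))$. For every ample Cartier divisor $H$ on $Y$ and every integer $a>0$, there is an integer $b>0$ such that $(\Sym^{ab}\cE)^{**}\otimes\cO_Y(bH)$ is generically generated by global sections.
\end{theorem}

\begin{theorem}[Generic vanishing; {\cite[Theorem 1.2, Corollary 3.2]{Ha}}]\label{gv}
Let $\cF\neq0$ be a coherent sheaf on an abelian variety $A$. Assume that $H^i(A',\varphi^*\cF\otimes\cO_{A'}(H'))=0$ for all $i>0$, all isogenies $\varphi:A'\to A$, and all ample Cartier divisors $H'$ on $A'$. Then $H^0(A,\cF\otimes\xi)\neq0$ for some $\xi\in\Pic^0(A)$.
\end{theorem}

The test bundles in Hacon's criterion become sums of ample line bundles after an isogeny, so the assumption makes $\cF$ a GV-sheaf. The conclusion holds for every nonzero GV-sheaf; see also \cite[Section 7]{HPS}.

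\begin{theorem}[Abundance for surfaces; \cite{Ft}, \cite{F12}]\label{ab}
Let $(S,\Gamma)$ be a klt pair on a smooth surface, with $K_S+\Gamma$ pseudo-effective. Then $K_S+\Gamma=P+E$, where $P$ is semiample and $E\geq0$ is exceptional for a birational morphism $\mu:S\to S_0$ onto a normal projective surface.
\end{theorem}

The next lemma allows us to pass to resolutions (compare \cite[Lemma 2.14]{LP}).

\begin{lemma}\label{bir}
Let $X$ have rational singularities, let $\pi:X'\to X$ be a resolution, and let $R\geq0$ be $\pi$-exceptional. If $D'\equiv\pi^*D+R$, then $\kappa(D')=\kappa(D+T)$ for some divisor $T\equiv0$ on $X$.
\end{lemma}
\begin{proof}
A multiple of $D'-\pi^*D-R$ lies in $\Pic^0(X')$, which equals $\pi^*\Pic^0(X)$ because the singularities are rational. So $D'\sim_\bQ\pi^*(D+T)+R$ with $T\equiv0$, and $R$ does not affect the Iitaka dimension.
\end{proof}

For a log resolution $\pi:X'\to X$ of a klt pair $(X,\Delta)$, we always write
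\begin{equation}\label{res}
K_{X'}+\Delta'=\pi^*(K_X+\Delta)+R
\end{equation}
with $\Delta',R\geq0$ having no common component. Then $(X',\Delta')$ is a smooth klt pair and $R$ is exceptional. Passing to $(X',\Delta')$ and $\pi^*L$ preserves $d,k,q,n$ and pseudo-effectivity. Since klt singularities are rational \cite[Theorem 5.22]{KM}, Lemma \ref{bir} shows that we may make this replacement when proving $N_{d,k,q,n}$.

We will also use the identity
\begin{equation}\label{conv}
K_X+\Delta+tL=\Big(1-\frac ts\Big)(K_X+\Delta)+\frac ts(K_X+\Delta+sL).
\end{equation}

Finally, we record the usual form of Kawamata--Viehweg vanishing over an abelian variety.

\begin{lemma}\label{van}
Let $(X,\Gamma)$ be a smooth klt pair, $\alpha:X\to A$ a morphism to an abelian variety, and $H$ an ample divisor on $A$. Let $W\equiv K_X+\Gamma+P$ be a Cartier divisor with $P$ $\alpha$-big, and put $\cF=\alpha_*\cO_X(W)$.
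\begin{enumerate}
\item Suppose that $P+c\alpha^*H$ is nef. If $\varphi:A'\to A$ is an isogeny and $H'$ is a Cartier divisor with $H'-c\varphi^*H$ ample, then $H^i(A',\varphi^*\cF\otimes\cO_{A'}(H'))=0$ for $i>0$.
\item If $P$ is nef and $\cF\neq0$, then $W$ is numerically $\bQ$-effective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ and $\alpha'$ be the projections of $X'=X\times_AA'$ to $X$ and $A'$. As $p$ is \'etale, the divisor $W'=p^*W+\alpha'^*H'$ satisfies
\[
W'-(K_{X'}+p^*\Gamma)\equiv p^*(P+c\alpha^*H)+\alpha'^*(H'-c\varphi^*H).
\]
On each component of $X'$, the first summand is nef and $\alpha'$-big, and the second is the pullback of an ample divisor. Their sum is therefore nef and big. By Kawamata--Viehweg vanishing, $\cO_{X'}(W')$ has no higher cohomology and no higher direct images on $A'$. Hence $\alpha'_*\cO_{X'}(W')=\varphi^*\cF\otimes\cO_{A'}(H')$ has no higher cohomology, which is (1). For (2), take $c=0$. Theorem \ref{gv} then gives a nonzero section of $\cO_X(W)\otimes\alpha^*\xi$ for some $\xi\in\Pic^0(A)$.
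\end{proof}

\section{Generalized nonvanishing for divisors of small nef dimension}

We begin with the fact about surfaces on which this section and the next both depend. It belongs to the study of nef divisors in \cite{S} and \cite[Theorem 0.3]{A}, but it has a proof that needs no classification.

\begin{lemma}\label{surf}
A nef divisor $D$ on a smooth surface $S$ with $K_S\cdot D\leq0$ is numerically $\bQ$-effective.
\end{lemma}
\begin{proof}
We may assume that $D$ is Cartier, $D\not\equiv0$, and $D$ is not big, so that $D^2=0$. For $j\gg0$ we have $h^2(jD)=h^0(K_S-jD)=0$, and Riemann--Roch gives
\[
h^0(jD)\geq\chi(\cO_S)-\tfrac j2K_S\cdot D\geq1-q(S).
\]
So assume $q(S)>0$. It suffices to find a nonzero divisor $G\geq0$ with $D\cdot G=0$ and $G^2\geq0$. Indeed, by the Hodge index theorem such a $G$ is numerically a positive multiple of $D$.

Let $\alpha$ be the Albanese map and $F$ a general fibre of its Stein factorization. If $F$ is a curve with $D\cdot F=0$, take $G=F$. Otherwise $D$ is $\alpha$-big, and $\alpha_*\cO_S(K_S+jD)\neq0$ for all $j\gg0$. Lemma \ref{van}(2) then gives $K_S+jD\equiv E_j\geq0$. Since $D\cdot E_j\leq0$ and $D$ is nef, $D$ has degree zero on every component of $E_j$. Write
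\[
D\equiv E_{j+1}-E_j=G-G',
\]
where $G,G'\geq0$ have no common component. Then $D\cdot G=0$ and $G^2=G\cdot G'\geq0$. Also $G\neq0$, because $D$ is nef and $D\not\equiv0$.
\end{proof}

The second lemma is Viehweg's argument \cite{V} for bases of general type, with a twist from the base.

\begin{lemma}\label{lift}
Let $(X,\Delta)$ be a smooth klt pair with $\kappa(K_X+\Delta)\geq0$, and let $f:X\to Y$ be an algebraic fibre space with $Y$ smooth. If $D$ is a divisor on $Y$ with $K_Y+D$ big, then $\kappa(K_X+\Delta+f^*D)\geq\dim Y$.
\end{lemma}
\begin{proof}
By flattening \cite[Lemma 7.3]{V}, there are a resolution $\mu:Y'\to Y$ and a log resolution $\pi:X'\to X$ such that $f$ induces a morphism $f':X'\to Y'$, and every prime divisor whose image in $Y'$ has codimension at least two is $\pi$-exceptional. Fix an ample Cartier divisor $H$ on $Y'$, and $r$ sufficiently divisible that $\cE=f'_*\cO_{X'}(r(K_{X'/Y'}+\Delta'))\neq0$. Since $K_{Y'}+\mu^*D$ is big, so is $B=K_{Y'}+\mu^*D-\frac1{ar}H$ for a large integer $a$.

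The sheaf $\cE$ is locally free on an open set $U$ whose complement has codimension at least two. Theorem \ref{wp} and multiplication of sections give a nonzero section of $abr(K_{X'/Y'}+\Delta')+bf'^*H$ over $f'^{-1}(U)$. Its poles on $X'$ are $\pi$-exceptional. So for some $\pi$-exceptional $R'\geq0$, the divisor
\[
K_{X'/Y'}+\Delta'+\tfrac1{ar}f'^*H+R'
\]
is $\bQ$-effective. By \eqref{res}, its sum with $f'^*B$ is $\pi^*(K_X+\Delta+f^*D)+R+R'$. Hence $\kappa(K_X+\Delta+f^*D)\geq\kappa(B)=\dim Y$.
\end{proof}

\begin{proposition}\label{small}
$N_{d,k,q,n}$ holds if $k\geq0$ and $n\leq2$.
\end{proposition}
\begin{proof}
By Theorem \ref{nr}, we may assume that $(X,\Delta)$ is smooth and $L\equiv f^*D$, where $f:X\to Y$ is an algebraic fibre space, $Y$ is smooth of dimension $n$, and $D$ is nef. If $D$ is numerically $\bQ$-effective, then so is $K_X+\Delta+tL$, since $k\geq0$.

Otherwise $Y$ is a surface, $D^2=0$, and $K_Y\cdot D>0$ by Lemma \ref{surf}. For $s\gg0$, the divisor $K_Y+sD$ has positive square and positive intersection with an ample divisor, so it is big. By Lemma \ref{lift}, $K_X+\Delta+sf^*D$ is $\bQ$-effective. Now apply \eqref{conv} with $s>t$.
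\end{proof}

\section{Generalized nonvanishing for divisors of maximal nef dimension via the Albanese map}

There are two steps. Maximal nef dimension forces bigness on fibres of dimension at most two, and bigness over an abelian variety forces numerical effectivity. For the first step, compare \cite[Corollary 4.3]{Ch}.

\begin{lemma}\label{relbig}
Let $(X,\Delta)$ be a smooth klt pair with $K_X+\Delta$ pseudo-effective, and let $L$ be nef with $n(L)=\dim X$. If $h:X\to Z$ is a morphism with $\dim h(X)\geq\dim X-2$, then $K_X+\Delta+tL$ is $h$-big for every $t>0$.
\end{lemma}
\begin{proof}
The hypotheses on $(X,\Delta)$ and $L$ pass to a very general fibre of the Stein factorization of $h$. So we may assume that $Z$ is a point and $\dim X\leq2$. The claim is clear if $L$ is big, which leaves the case of a surface with $L^2=0$. If $(K_X+\Delta)\cdot L>0$, then $K_X+\Delta+sL$ is pseudo-effective with positive square for $s\gg0$. It is therefore big, and we conclude by \eqref{conv}.

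Suppose that $(K_X+\Delta)\cdot L=0$. Then $K_X\cdot L\leq0$, so $L\equiv G\geq0$ by Lemma \ref{surf}. Choose $\varepsilon>0$ with $(X,\Delta+\varepsilon G)$ klt, and write $K_X+\Delta+\varepsilon G=P+E$ as in Theorem \ref{ab}. From $(P+E)\cdot L=0$ we get $P\cdot L=0$. If $Q$ is the pullback under $\mu$ of an ample divisor, then $Q$ is nef and big and $E\cdot Q=0$. Thus $P\cdot Q\geq\varepsilon L\cdot Q>0$. So the semiample divisor $P$ is not numerically trivial, and the members of a multiple of $P$ cover $X$ by curves of $L$-degree zero. This contradicts $n(L)=2$.
\end{proof}

The second step is due to Birkar and Chen \cite[Theorem 4.1]{BC}. Our proof adapts the self-improving estimate of Viehweg \cite{V}, in the form given by Popa and Schnell \cite{PS}. Multiplication maps are used to obtain nefness, as in \cite[Section 4]{PP}.

\begin{proposition}\label{alb}
Let $(X,\Delta)$ be a smooth klt pair, $L$ a nef divisor, and $\alpha:X\to A$ a morphism to an abelian variety. If $D=K_X+\Delta+L$ is $\alpha$-big, then $D$ is numerically $\bQ$-effective.
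\end{proposition}
\begin{proof}
Fix a very ample Cartier divisor $H$ on $A$. Choose integers $r\geq2$ and $c$ such that $r\Delta$ and $rL$ are integral and $|rD+c\alpha^*H|$ defines a birational map. In particular $\cF=\alpha_*\cO_X(rD)\neq0$. Pass, as in \eqref{res}, to a log resolution of $\Delta$ and of the relative base ideal of $rD$. This does not change $\cF$, and it is allowed by Lemma \ref{bir}. We can now write
\[
rD=M+E,
\]
where $\cO_X(M)$ is the image of $\alpha^*\cF\to\cO_X(rD)$, the divisor $E$ is effective and integral, and $\Delta+E$ has simple normal crossing support. We have $\alpha_*\cO_X(M)=\cF$. So $|M+c\alpha^*H|$ also defines a birational map, and $M$ is $\alpha$-big.

Put $\theta=1-1/r$ and
\[
W=rD-\lfloor\Delta+\theta E\rfloor=K_X+\{\Delta+\theta E\}+(L+\theta M),
\]
where braces denote the fractional part. The coefficients of $\Delta$ are less than one, so $0\leq\lfloor\Delta+\theta E\rfloor\leq E$. Hence $M\leq W\leq rD$ and $\alpha_*\cO_X(W)=\cF$. The divisor $P=L+\theta M$ is $\alpha$-big. By Lemma \ref{van}(2), it only remains to show that $M$ is nef.

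For $s\gg0$ the sheaf $\cF\otimes\cO_A(sH)$ is globally generated, so $M+s\alpha^*H$ is nef. Since $0<\theta<1$ and the nef cone is closed, it suffices to prove, for rational $s>0$, that
\[
M+s\alpha^*H\ \text{is nef}\quad\Longrightarrow\quad M+\theta s\,\alpha^*H\ \text{is nef}.
\]
Assume the left side. Then $P+\theta s\,\alpha^*H$ is nef. Let $\varphi:A\to A$ be multiplication by an integer $e>0$, so that $\varphi^*H\equiv e^2H$. By Lemma \ref{van}(1), the sheaf $\varphi^*\cF\otimes\cO_A(jH)$ has no higher cohomology for integers $j>\theta se^2$. By Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz}, $\varphi^*\cF\otimes\cO_A(lH)$ is globally generated for
\[
l=\lfloor\theta se^2\rfloor+\dim A+1.
\]
Let $p:X'\to X$ be the base change of $\varphi$, and let $\alpha':X'\to A$ be the other projection. As $\cO_X(M)$ is a quotient of $\alpha^*\cF$, the divisor $p^*M+l\alpha'^*H$ is base point free. It is numerically equivalent to $p^*(M+\frac l{e^2}\alpha^*H)$, so $M+\frac l{e^2}\alpha^*H$ is nef. Letting $e\to\infty$ proves the implication.
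\end{proof}

Recall the nonvanishing theorem for threefolds: if $(X,\Delta)$ is a three-dimensional klt pair and $K_X+\Delta$ is pseudo-effective, then $\kappa(K_X+\Delta)\geq0$ (see \cite{KMM}).

\begin{proof}[Proof of Theorem \ref{nvc}]
Proposition \ref{small} gives (1) and (2). In (3) and (4) we may take $t>0$, since the case $t=0$ is the nonvanishing theorem in (3) and a hypothesis in (4). We may also assume that $(X,\Delta)$ is smooth. Let $\alpha:X\to A$ be the Albanese map. By Lemma \ref{relbig} and Proposition \ref{alb}, it is enough to check that $\dim\alpha(X)\geq d-2$. In (3) this follows from $q>0$.

In (4) we have $\dim A=q\geq d-2$, and we claim that $\alpha$ is surjective. If not, then $\alpha(X)$ is not a translate of an abelian subvariety, since it generates $A$. By Ueno's theorem \cite[Theorem 10.9]{U}, such a subvariety of $A$ maps onto a variety of general type of positive dimension. After taking the Stein factorization and resolving, we get an algebraic fibre space $X\to Y$ with $Y$ smooth, $K_Y$ big and $\dim Y>0$. Lemma \ref{lift} with $D=0$ gives $k>0$, a contradiction.
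\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
We have $k\geq0$ by the nonvanishing theorem. In view of Proposition \ref{small} and Theorem \ref{nvc}(3), we may assume $n=3$, $k>0$ and $t>0$. On a log resolution, a suitable system $|r(K_X+\Delta)|$ defines a nonconstant morphism $h$ to a projective space, with $r(K_X+\Delta)-h^*H$ $\bQ$-effective for a hyperplane $H$. Put $D=K_X+\Delta+tL$. Then $rD-h^*H$ is pseudo-effective, and $D+ch^*H$ is big for some $c>0$ by Lemma \ref{relbig}. Hence
\[
(1+cr)D=(D+ch^*H)+c(rD-h^*H)
\]
is big.
\end{proof}

\section{Application to the Iitaka Conjecture}

This section follows \cite{B} and \cite[Section 5]{Ch}. Besides the canonical bundle formula, it uses the inequality of \cite[Theorem 3.1]{CPT}: if $X$ is smooth and $T\equiv0$, then $\kappa(K_X+T)\leq\kappa(X)$.

\begin{proof}[Proof of Theorem \ref{base}]
Assume $\kappa(Y)\geq0$, as we may. Since $\kappa(F)=0$, \cite[Theorem 4.5]{FM} provides a smooth birational model $f':X'\to Y'$ of $f$, with a birational morphism $\pi:X'\to X$, such that
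\[
K_{X'}+R^-\sim_\bQ f'^*(K_{Y'}+B+L)+R^+.
\]
Here $B,R^+,R^-$ are effective, $R^-$ is $\pi$-exceptional, and $L$ is nef. The left side equals $\pi^*K_X+R$ with $R\geq0$ exceptional. The hypothesis, applied to $(Y',0)$ with $t=2$, gives $K_{Y'}+2L\equiv G\geq0$. Therefore
\[
\pi^*K_X+R\equiv f'^*\big(\tfrac12K_{Y'}+\tfrac12G+B\big)+R^+,
\]
and the right side has Iitaka dimension at least $\kappa(Y)$. By Lemma \ref{bir}, there is $T\equiv0$ on $X$ with $\kappa(Y)\leq\kappa(K_X+T)\leq\kappa(X)$.
\end{proof}

\begin{definition}
For a smooth variety $Y$, the \emph{augmented irregularity} $\tilde q(Y)$ is the supremum of $q(Y_1)$ over the connected finite \'etale (equivalently, quasi-\'etale) covers $Y_1\to Y$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{seven}]
Only the case $\kappa(F),\kappa(Y)\geq0$ needs proof. The inequality is known if $m\leq2$ (\cite{K82}, \cite{C}), and if $F$ has a good minimal model (\cite{K85}). Such a model exists if $\dim F-\kappa(F)\leq3$, and also if $\kappa(F)=0$ and $\dim F-q(F)\leq3$ (\cite[Theorems 4.4 and 4.5]{L}, together with \cite{K92} and \cite[Theorem 1]{K81}). This leaves $n=7$, $m=3$ and $\kappa(F)=q(F)=0$.

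Suppose that $\kappa(Y)>0$ or $\tilde q(Y)>0$. A finite \'etale base change preserves $F$, $\kappa(X)$ and $\kappa(Y)$, so we may assume that $\kappa(Y)>0$ or $q(Y)>0$. Corollary \ref{three} and Theorem \ref{base} then give the inequality.

Otherwise $\kappa(Y)=q(Y)=\tilde q(Y)=0$. Since $q(F)=0$, the Albanese map of $X$ contracts the general fibre of $f$, and so factors rationally through $Y$. Since $q(Y)=0$, it is constant. Thus $q(X)=0$, and we are in the excluded case. There the inequality reads $\kappa(X)\geq0$, which is the hypothesis of $C^-_{n,m}$.
\end{proof}

\end{document}
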